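\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\CH}{conv}
\DeclareMathOperator{\interior}{int}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumii}{\arabic{enumii}}
\renewcommand{\labelenumii}{\theenumi.\theenumii.}

\title{Asymptotically Optimal Strictly Convex\\ Quadrilateral Meshes of Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every non-collinear set of $n$ points in the plane has a strictly convex quadrilateral mesh with at most $\frac n2+o(n)$ internal Steiner points. The constant $\frac12$ is best possible. The previous upper bounds were $3\lfloor\frac n2\rfloor$ for arbitrary sets and $\frac{4n}{5}+2$ for sets in general position. For sets in general position we also raise the lower bound from $\frac n3$ to $2\lfloor\frac n5\rfloor$.
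\end{abstract}

\section{Introduction}

Finite element computations and scattered data interpolation often call for a mesh of strictly convex quadrilaterals whose vertices include a prescribed set of points. The prescribed points alone need not support such a mesh, so one adds further vertices, known as \emph{Steiner points}, and tries to keep their number small. Early work on the subject is surveyed in~\cite{T}.

If convexity is not required, the only obstruction is the parity of the convex hull~\cite{BT}. The strictly convex problem was studied by Bremner, Hurtado, Ramaswami and Sacrist\'an~\cite{BHRS}. They showed that $3\lfloor\frac n2\rfloor$ Steiner points suffice for any $n$ points. They also gave a set with many collinear points that needs $\lceil\frac{n-3}{2}\rceil-1$, gave a set in general position that needs $\frac n4$, and asked for the gap to be reduced. For sets in general position, Heredia and Urrutia~\cite{HU} improved the upper bound to $\frac{4n}{5}+2$ and the lower bound to $\frac n3$. To our knowledge these are the best bounds to date. Strictly convex meshes of linear size for polygons with holes are constructed in~\cite{RSSGG}.

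By a \emph{mesh} we mean an edge-to-edge subdivision of a polygonal region into triangles and strictly convex quadrangles. Let $S$ be a finite set that is not contained in a line. A \emph{convex quadrangulation} of $S$ is a mesh of $\CH(S)$ with at most one triangle, in which all points of $S$ are vertices and all other vertices are interior to $\CH(S)$. The triangle is present exactly when the boundary of $\CH(S)$ contains an odd number of points of $S$. We write $s(S)$ for the least number of Steiner points in a convex quadrangulation of $S$.

In this paper we determine the worst case asymptotically:
\[
\max_{|S|=n}s(S)=\frac n2+o(n).
\]
Section~\ref{sec:lower} contains the lower bounds, including a set in general position with $s(S)\ge2\lfloor\frac n5\rfloor$. In Section~\ref{sec:upper} we prove that $s(S)\le\frac n2+o(n)$, with no assumption on the position of the points or on the size of the hull.

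\section{Lower bound}\label{sec:lower}

That $\frac n2-O(1)$ Steiner points can be necessary was shown in~\cite{BHRS}. For a quick proof, take $n-1$ points on a line and one point off it. By Euler's formula, a convex quadrangulation with $s$ Steiner points has at most $s+\frac{n-1}{2}$ faces. No face contains two of the $n-2$ edges on the line, so $s\ge\frac{n-3}{2}$.

We now turn to general position. As in~\cite{BHRS,HU}, we put interior points close to edges of the hull. The new feature is a cluster of three points that forces two Steiner points.

\paragraph{The configuration.}
Let $m=\lfloor\frac n5\rfloor\ge2$. Take the vertices of a strictly convex $2m$-gon $H$ and mark every other edge. For a marked edge $e$, let $H_e$ be the part of $H$ within distance $\delta$ of the line of $e$, where $\delta$ is so small that these $m$ regions are pairwise disjoint. Choose affine coordinates in which $e$ has endpoints $a=(-2,0)$ and $b=(2,0)$ and $H$ lies above $e$. Add the points
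\[
c=(0,\eps),\qquad l=(-1,2\eps),\qquad r=(1,2\eps).
\]
Call the points of $H\setminus H_e$ \emph{far}. We take $\eps>0$ so small that $c,l,r$ are interior to $H_e$ and every far point is strictly above every line through two of $a,b,c,l,r$. Do this for each marked edge, and add $n-5m$ interior points outside all the regions $H_e$. Only strict sidedness relations are used below, so we may perturb the resulting set $S$ into general position.

\begin{theorem}\label{thm:lower}
The set $S$ satisfies $s(S)\ge2\lfloor\frac n5\rfloor$.
\end{theorem}

\begin{proof}
The hull is even, so all faces of a convex quadrangulation are quadrangles. Suppose that some $H_e$ contains at most one Steiner point.

Let $F$ be the face on $ab$. If $u$ is $l$, $r$ or a far point, then $c$ is interior to the triangle $abu$, so $u$ is not a vertex of $F$. Hence the vertices of $F$ are $a$, $b$, $c$ and the unique Steiner point $p$ of $H_e$. By symmetry we may assume that $bc$ is an edge of $F$.

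The face across $bc$ has two vertices strictly above the line $bc$, and $a$ and $p$ are below that line. For a far point $u$, the triangle $cbu$ has $r$ in its interior. So this face is $cbrl$.

The face across $cl$ has two vertices strictly below the line $cl$, and the only candidates are $a$ and $p$. It therefore overlaps $F$ in the triangle $apc$, a contradiction.
\end{proof}

\section{Upper bound}\label{sec:upper}

The \emph{corners} of $S$ are the extreme points of $\CH(S)$, and a \emph{side} joins two consecutive corners. An \emph{arc} is a chain of consecutive sides, and its \emph{cap} is its convex hull. We call $S$ an \emph{$(N,B)$-necklace} if the boundary of $\CH(S)$ can be divided into $N$ arcs whose caps cover $S$ and contain at most $B$ points of $S$ each.

\begin{theorem}\label{thm:main}
Every non-collinear set $S$ of $n$ points satisfies $s(S)\le\frac n2+o(n)$.
\end{theorem}

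We reduce this to two opposite special cases, which are proved in Sections~\ref{sec:few} and~\ref{sec:neck}.

\begin{theorem}\label{thm:few}
There are absolute constants $C$ and $0<\theta<1$ such that every set $S$ of $n$ points with $c$ corners satisfies $s(S)\le\frac n2+Cc^{1-\theta}n^\theta$.
\end{theorem}

\begin{theorem}\label{thm:neck}
For all $B\ge2$ and $\eps>0$ there is an $N_0(B,\eps)$ such that every $(N,B)$-necklace $S$ with $N\ge N_0(B,\eps)$ satisfies $s(S)\le\frac{|S|}2+\eps N$.
\end{theorem}

We also use the fact that an interior point can be set aside and inserted afterwards with $O(1)$ Steiner points (Lemma~\ref{lem:fill}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\eps<\frac13$ and let $t=\lceil1/\eps\rceil$. Put $\mu_1=3$. Given $\mu_j$, choose integers $B_j$ and $N_j$ such that
\begin{itemize}
\item $B_j\ge1/\eps$, and $C(\mu_j+1)^{1-\theta}m^\theta\le\eps m$ for all $m>B_j$;
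\item $N_j\ge N_0(B_j,\eps)$ and $N_j^{1-\theta}\ge1/\eps$;
\end{itemize}
and put $\mu_{j+1}=2N_j\mu_j$. These numbers depend only on $\eps$. We show that $s(S)\le\frac n2+O(\eps n)$ for large $n$, with an absolute implied constant. If $S$ has fewer than $3\mu_{t+1}$ corners, this follows from Theorem~\ref{thm:few}.

Otherwise, group the sides into arcs of \emph{level} $1$, with two or three sides each. For $j=1,\dots,t$, group the arcs of level $j$ into arcs of level $j+1$, between $N_j$ and $2N_j$ at a time. An arc of level $j$ has at most $\mu_j$ sides, so every level has at least three arcs. Let $P_j$ be the convex polygon spanned by the endpoints of the arcs of level $j$. Apart from its vertices, $P_{j+1}$ lies in $\interior P_j$. Hence a point interior to $\CH(S)$ belongs to at most two of the sets $P_j\setminus\interior P_{j+1}$. Choose $j\le t$ for which this set contains at most $2\eps n$ interior points of $S$, and set those points aside.

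Call a cap of level $j$ \emph{heavy} if it contains more than $B_j$ of the remaining points. Cut $\CH(S)$ along chords into convex cells of three kinds: the heavy caps, the caps of level $j+1$ with their heavy caps removed, and $P_{j+1}$. There are at most $2n/B_j+n/N_j+1=O(\eps n)$ cells. Each cell other than $P_{j+1}$ has one chord leading towards $P_{j+1}$. Working inwards, put a Steiner point on that chord if the cell would otherwise have an odd number of boundary points. Convex quadrangulations of the cells now combine into one of the whole set.

The sizes of the point sets of the cells add up to $n+O(\eps n)$. We bound the number of Steiner points that each cell needs beyond half its size.
\begin{itemize}
\item A heavy cap of size $m$ has at most $\mu_j+1$ corners. By Theorem~\ref{thm:few} its excess is at most $\eps m$.
\item A cell of the second kind is an $(N,B_j)$-necklace with $N\ge N_j$. Its arcs are arcs of level $j$ and chords with at most three points. By Theorem~\ref{thm:neck} its excess is at most $\eps N$, and the numbers $N$ add up to at most $2n$.
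\item The cell $P_{j+1}$ has at most $n/N_j$ corners. By Theorem~\ref{thm:few} its excess is $O(\eps n)$.
\end{itemize}
Inserting the points that were set aside takes another $O(\eps n)$ Steiner points.
\end{proof}

\subsection{Local operations}\label{sec:local}

The first operation is the familiar splitting of a vertex.

\begin{lemma}\label{lem:split}
In a mesh of a simple polygon, let $\tau$ be a triangle, and let $\tau'$ be a triangle or an edge that meets $\tau$ only in a vertex $v$. With one interior Steiner point, arbitrarily close to $v$, we can give each of $\tau$ and $\tau'$ one more vertex and leave the sizes of all other faces unchanged.
\end{lemma}

\begin{proof}
Some line $\ell$ through $v$ strictly separates $\tau\setminus\{v\}$ from $\tau'\setminus\{v\}$. Each of the two sectors at $v$ between $\tau$ and $\tau'$ contains one ray of $\ell$. Choose a sector that does not contain the exterior of the polygon, put $v'$ on its ray close to $v$, and attach the faces of this sector to $v'$ instead of $v$. These faces remain strictly convex. Both $\tau$ and $\tau'$ acquire the edge $vv'$, and they are strictly convex because their other vertices lie strictly on one side of $\ell$.
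\end{proof}

\begin{lemma}\label{lem:apex}
Two triangles of a mesh that share an edge can be replaced by quadrangles using four Steiner points. If $t$ triangles share a vertex $o$ and lie in a sector at $o$ of angle less than $180^\circ$ that is filled by faces, then all but at most one of them can be eliminated using at most $\frac t2+3$ Steiner points.
\end{lemma}

\begin{proof}
For the first claim, join the midpoint of the common edge to the four vertices. Put a Steiner point where each of these four segments meets a small circle around the midpoint. This gives a central quadrangle and four outer ones. For the second claim, split $o$ between the first and the last triangle, and repeat at the new vertex while more than two triangles remain. If two remain, use one more split or the first claim.
\end{proof}

The next lemma is a crude bound of the kind obtained in~\cite{RSSGG}. We include a proof because no boundary edge may be subdivided.

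\begin{lemma}\label{lem:fill}
Let a connected polygonal region have $r$ vertices, with angles of $180^\circ$ allowed. Suppose that its boundary consists of disjoint simple cycles, at most one of them odd. Then it has a mesh with at most one triangle and $O(r)$ Steiner points, all interior. Moreover, any interior point of a mesh can be made a vertex using $O(1)$ Steiner points, without changing the number of triangles.
\end{lemma}

\begin{proof}
If there is an odd cycle, make it even by cutting off a thin triangle along one of its edges. Line each cycle with a ring of thin trapezoids, one per edge. Triangulate the rest of the region, and cut each triangle into three quadrangles by joining its centroid to the midpoints of its sides. Each trapezoid now has a fifth vertex, at the midpoint of its inner side. Group the trapezoids into consecutive pairs. In each pair, join both midpoints to the common outer vertex. This leaves two quadrangles and two triangles sharing an edge, and Lemma~\ref{lem:apex} applies.

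To insert a point lying inside a face, make it a vertex of a tiny homothetic copy of the face, and join corresponding vertices. To insert a point lying on an edge, add a second point on that edge and apply the first claim to each of the two adjacent faces.
\end{proof}

We will twice assemble a mesh by listing its faces. Suppose that positively oriented convex polygons are glued along edges into a combinatorial disc whose boundary is a simple polygon. Then they tile that polygon, since the number of faces covering a generic point equals the winding number of the boundary around it. So it is enough to check each face separately.

\subsection{Point sets with few corners}\label{sec:few}

The idea is to let one path of Steiner points serve two sequences of input points, one on each side of it.

\begin{lemma}\label{lem:zip}
There are constants $k_0$ and $0<\gamma<1$ with the following property. Let a triangle $\Delta$ have $k\ge k_0$ given points in its interior. Then $\Delta$ contains a simple polygon $Z$ with at most ten vertices and three triangles, all four pairwise disjoint, such that:
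\begin{itemize}
\item $Z$ contains $k'\ge\gamma k$ of the points, and the others are interior to the three triangles;
\item $Z$ has a mesh without triangles whose vertices are these $k'$ points and at most $\frac{k'}2+O(1)$ others.
\end{itemize}
\end{lemma}

\begin{proof}
Shrink $\Delta$ slightly so that no vertex of it is collinear with two given points. The line through two given points misses a side of $\Delta$, so some side $XY$ is missed for at least a third of the pairs. Apply a projective map that takes the interior of $\Delta$ to the quadrant $\{x<0,\ y<0\}$, with $X$ infinitely far to the left and $Y$ infinitely far down. This preserves convexity inside $\Delta$. The points now have distinct abscissae and distinct ordinates, and at least $k(k-1)/6$ pairs span a line of negative slope.

\paragraph{Positions.}
A \emph{position} is a pair $(v,w)$ of given points with $x(w)<x(v)$ and $y(w)>y(v)$. Its \emph{hub} is the point $z=(x(v),y(w))$. List the given points with $y\le y(w)$ from left to right as $\dots,v_{-1},v_0,v_1,\dots$, where $v_0=v$. List those with $x\le x(v)$ from bottom to top as $\dots,w_{-1},w_0,w_1,\dots$, where $w_0=w$. The position is \emph{clear} if $v_{\pm2}$ and $w_{\pm2}$ exist and the rectangle
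\[
W=[x(v_{-2}),x(v_2)]\times[y(w_{-2}),y(w_2)]
\]
contains no given point. In that case $v_{-2},\dots,v_2$ are below $W$ and $w_{-2},\dots,w_2$ are to its left. Consequently, for $|i|,|j|\le2$ the pair $(v_i,w_j)$ is a position, and $v_{-2},\dots,v_2$ and $w_{-2},\dots,w_2$ are consecutive in its two lists as well.

At most $33k$ positions are not clear. Indeed, for each $w$ there are at most four choices of $v$ for which $v_{-2}$ or $v_2$ is missing, and symmetrically. This accounts for $8k$ positions. Otherwise, let $u$ be a given point in $W$ nearest to $z$. The closed rectangle with opposite corners $z$ and $u$ contains no other given point. Hence $y(v)\le y(u)$, and a given point with $y\le y(u)$ and abscissa strictly between $x(u)$ and $x(v)$ can only be $v_{-1}$ or $v_1$. So $v$ is within two places of $u$ in the left-to-right order of the points with $y\le y(u)$. Thus $u$ leaves at most five choices for $v$, and likewise five for $w$. This accounts for $25k$ positions.

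\paragraph{A long sequence of clear positions.}
Call $v_i$ a \emph{peak} if it is strictly above the segment $v_{i-1}v_{i+1}$. A \emph{state} is a clear position in which each of $v$ and $w$ carries a flag $0$ or $1$, the flag $1$ being allowed only on a peak. To obtain the \emph{successor} of a state, move $v$ as follows:
\[
\begin{array}{lll}
\text{(a)}&(v_0,0)\to(v_2,0)&\text{if $v_1$ is not a peak,}\\
\text{(b)}&(v_0,0)\to(v_1,1)&\text{if $v_1$ is a peak,}\\
\text{(c)}&(v_0,1)\to(v_1,0).&
\end{array}
\]
At the same time move $w$. Everything said about $v$ applies to $w$ with the coordinates exchanged. The successor is a flagged position, and it is a state whenever that position is clear.

The successor map is injective. A new flag $1$ can only come from (a step of type) (b). A new flag $0$ comes from (c) if the preceding point in the new list is a peak, and from (a) if it is not. Since $x(v)$ increases at each step, the states form disjoint paths. The last state of a path is mapped to one of at most $4\cdot33k$ flagged positions that are not clear, so there are at most $132k$ paths. There are at least $k(k-1)/6-33k$ states. For suitable $k_0$ and $\gamma$, some path therefore has $m\ge\gamma k$ steps.

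\paragraph{The mesh.}
Put a Steiner point at each of the $m+1$ hubs of this path, displaced by $(\delta,\delta)$ for a tiny $\delta>0$. Consider one step, with displaced hubs $z$ and $z'$. Below the edge $zz'$ we create the following faces.
\begin{itemize}
\item For (b) or (c): the quadrangle $zv_0v_1z'$, which is nearly a trapezoid with vertical sides, and the triangle $v_0Yv_1$.
\item For (a): the quadrangles $zv_0Yv_1$ and $zv_1v_2z'$, and the triangle $v_1Yv_2$.
\end{itemize}
In case (a), the first quadrangle is strictly convex because $z$ is higher than $v_0$ and $v_1$ and its abscissa is between theirs. For the second, $v_0$ is on or above the line $v_1v_2$, so $z$ and $z'$ are strictly above that line. Also $v_1$ and $v_2$ are strictly below the line $zz'$, which has positive slope.

When (b) is followed by (c), the two triangles meet below a peak, and we merge them into a strictly convex quadrangle. On the other side of the path of hubs we do the same with $w$ and $X$.

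Let $(v,w)$ and $(\bar v,\bar w)$ be the first and last positions, with displaced hubs $z$ and $\bar z$. The faces tile the octagon $YvzwX\bar w\bar z\bar v$. Let $d$ be the total number of moves of type (a) on the two sides. The mesh contains $k'\ge2m+d$ given points and at most $d+4$ triangles, each incident to $X$ or $Y$. If the number of triangles at $Y$ is odd, attach a thin triangle along $Yv$, and similarly at $X$. Call the resulting polygon $Z$, and apply Lemma~\ref{lem:apex} at $X$ and at $Y$. The number of vertices other than given points is at most $m+\frac d2+O(1)\le\frac{k'}2+O(1)$.

All positions on the path are clear. So every given point with $x\le x(\bar v)$ and $y\le y(\bar w)$ has been used, unless it has $x<x(v)$ and $y<y(w)$. The unused points thus lie in the three regions
\[
\{x<x(v),\ y<y(w)\},\qquad\{x>x(\bar v)\},\qquad\{x<x(\bar v),\ y>y(\bar w)\}.
\]
These correspond to open triangles in $\Delta$. Shrink them slightly, and then choose $\delta$ and the thin triangles small enough to avoid them.
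\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Choose $0<\theta<1$ with $\lambda=3^{1-\theta}(1-\gamma)^\theta<1$. Given a triangle with $k$ points, apply Lemma~\ref{lem:zip} recursively, and set aside the points of any triangle with fewer than $k_0$ points. The sizes of the three subproblems satisfy $k_1^\theta+k_2^\theta+k_3^\theta\le\lambda k^\theta$ by concavity. By induction, the number of polygons $Z$ and the number of points set aside are both $O(k^\theta)$.

Join a generic interior point of $\CH(S)$ to the corners. Shrink the resulting $c$ triangles slightly, keeping all interior points of $S$ inside them, and treat each as above. By concavity again, this produces $O(c^{1-\theta}n^\theta)$ polygons and points set aside.

The points of $S$ divide each side of the hull into edges. On a side with at least two edges, take a longest run of an even number $e$ of edges, and join its points to a Steiner point very close to the middle of the run. Lemma~\ref{lem:apex} turns this thin fan into quadrangles with $\frac e2+O(1)$ Steiner points.

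What is left of $\CH(S)$ is a region with $O(c^{1-\theta}n^\theta)$ vertices. Its holes are the polygons $Z$, which are even because they are tiled by quadrangles. Fill this region and insert the points set aside, using Lemma~\ref{lem:fill}.
\end{proof}

\subsection{Necklaces}\label{sec:neck}

In a necklace we cannot afford even a constant loss per side. We first mesh a part of the necklace towards a distant apex, leaving triangles at the apex. We then let two such parts face each other, so that their triangles cancel in pairs at no cost.

\subsubsection{Meshes with a movable apex}

Let $a_0,\dots,a_m$ be a convex chain, with angles of $180^\circ$ allowed. Let $T$ consist of these points and finitely many others that lie in their convex hull but not on the chain. A compact convex set $K$ is \emph{admissible} for $T$ if:
\begin{itemize}
\item for each $o\in K$, the triangles $oa_{i-1}a_i$ are non-degenerate and tile a convex polygon whose angle at $o$ is less than $180^\circ$;
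\item the set $T_i$ of points of $T$ in the closed triangle $oa_{i-1}a_i$ does not depend on $o\in K$;
\item no line through two points of the same $T_i$ meets $K$.
\end{itemize}

\begin{lemma}\label{lem:fan}
Let $K$ be admissible for $T$. Then the polygon $oa_0\dots a_m$ has a mesh in which every triangle is incident to $o$, and whose vertices are $o$, the points of $T$, and at most $\frac{|T|}2$ interior Steiner points, arbitrarily close to $\CH(T)$. The same Steiner points and edges give a mesh for every $o\in K$.
\end{lemma}

\begin{proof}
Join the points of $T$ by a path in their angular order around $o$, which we call the order from left to right. This order does not depend on $o\in K$. Join each point of $T$ to $o$. If $|T_i|>2$, the path and the edge $a_{i-1}a_i$ enclose a simple polygon, which we call a \emph{pocket}. Triangulate each pocket.

A triangle in a pocket has a left, a middle and a right vertex $l,v,r$, with $v$ on the same side of $lr$ as $o$. Each point $v$ off the chain is the middle vertex of exactly one such triangle, which we denote by $U_v$. The points $T_i\setminus\{a_{i-1},a_i\}$ thus form a binary tree. The triangle of its root contains $a_{i-1}a_i$, and the triangles of the children of $v$ lie across $lv$ and $vr$. If one of these edges is on the path, the corresponding child is \emph{empty}, and the triangle across that edge has apex $o$.

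\paragraph{Three operations.}
We remove all triangles of the pockets by the following operations. Each costs one Steiner point.
\begin{itemize}
\item A \emph{pair} $(\tau,\tau')$ at $v$ applies Lemma~\ref{lem:split} to two triangles that meet only in $v$.
\item A \emph{single} $\tau$ at $v$ applies Lemma~\ref{lem:split} to $\tau$ and the edge $vo$. The new triangle is incident to $o$. The cones at $v$ spanned by $\tau$ and by $K$ meet only in $v$, so one separating line serves all $o\in K$.
\item A \emph{star} at $v$, where $v$ is neither a leaf nor a root, replaces $U_v=lvr$ and its three neighbouring triangles by three quadrangles, formed by joining a Steiner point $\sigma$ to $l$, $v$ and $r$.
\end{itemize}
The star is the one-point quadrangulation of a star-shaped hexagon from~\cite{BHRS}. To see that it is always available, let $f$ and $g$ be the vertices across $lv$ and $vr$. At most one of them is $o$. The lines through $v$ that meet $K$ cut the open segment $lr$ in a closed subsegment $\Gamma$. If $f\ne o$, then $f$ lies to the left of all these lines, so the angle of $lfv\sigma$ at $v$ is less than $180^\circ$ for all $\sigma$ in or near $\Gamma$. The same holds for $g$. If $f=o$, take $\sigma$ on $lr$ just outside $\Gamma$, towards $l$. This makes the angle at $v$ less than $180^\circ$ for every $o\in K$. The case $g=o$ is symmetric, and otherwise we take $\sigma\in\Gamma$. The angle of $lfv\sigma$ at $l$ is less than $180^\circ$ because $\sigma$ is to the right of the line $ol$ and $f$ is either $o$ or to the right of that line. The same holds at $r$. Finally, moving $\sigma$ slightly into $U_v$ makes the third quadrangle strictly convex.

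The stars are performed first. In the cyclic order of edges and faces around $v$, regard a pair as a chord between its two triangles, and a single as a chord from its triangle to the edge $vo$. If the chords at $v$ do not cross, the splits can be performed one after another, because each remaining chord stays at one copy of $v$. (After a single, both copies are joined to $o$.) Since $K$ is compact, small enough displacements work for all $o\in K$. It remains to choose the operations.

\paragraph{Plans.}
We process each tree from the leaves up. Some leaves will be \emph{exported} when their parent is processed. The triangle of a leaf has as vertices the leaf, its parent, and a third point, which is a higher ancestor or a point of the chain. We say that the triangle of an exported leaf \emph{arrives} at this third point. An arriving triangle contains a path edge at that point. So at most one triangle arrives from each side, and no triangle of a pocket lies between it and the edge to $o$.

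A node $v$ \emph{owns} the triangles of its subtree, except the exported ones that arrive outside the subtree. Let $\omega$ be their number. A \emph{plan} for $v$ is a set of operations at nodes of its subtree, with no crossing chords and no triangle used twice. We use three kinds:
\begin{itemize}
\item an \emph{open plan}, of cost $p$, removes all owned triangles except $U_v$;
\item a \emph{closed plan}, of cost $q$, removes all owned triangles;
\item a \emph{star plan}, of cost $p^*$, contains the star at $v$, and removes all owned triangles and the triangle of the parent of $v$.
\end{itemize}
A plan uses no other triangle of a pocket, except that a star may \emph{borrow} the triangle of an exported child of its centre. If a later rule prescribes a single for a borrowed triangle, we omit it. If it prescribes a pair, we use a single for the other triangle, or nothing if both are borrowed. This does not raise the cost. It creates no crossing, because an arriving triangle is next to the edge to $o$.

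We claim that every node has plans of one of the following two types.
\begin{align*}
\text{Type I:}&\quad p\le\tfrac{\omega-1}2,\ \text{ and }\ p^*\le\tfrac{\omega+1}2\ \text{ unless the node is a leaf.}\\
\text{Type II:}&\quad q\le\tfrac\omega2\ \text{ and }\ p+q\le\omega.
\end{align*}
Since costs are integers, a node of type II satisfies
\begin{equation}\label{eq:alt}
p\le\tfrac\omega2\qquad\text{or}\qquad q\le\tfrac{\omega-1}2.
\end{equation}
A leaf has type I, with $\omega=1$ and $p=0$. An empty child, and a leaf once it is exported, count as type II with $\omega=p=q=0$.

Let $v$ be a node other than a leaf. Write $U=U_v$, let $L$ and $R$ be the triangles of its left and right children, and use the subscripts $1$ and $2$ for these children. To \emph{open} or \emph{close} a child is to include its open or closed plan. All pairs and singles below are at $v$. If the right child is empty, ``the pair $(L,R)$'' means the single $L$. Up to symmetry the cases are as follows.

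\begin{enumerate}
\item \emph{No triangle arrives at $v$}, so $\omega=\omega_1+\omega_2+1$.
\begin{enumerate}
\item \emph{Both children have type I.} Open both, and add either the pair $(L,R)$ or the star at $v$. Then $p,p^*\le p_1+p_2+1\le\frac{\omega-1}2$, and $v$ has type I.

\item \emph{Both children have type II.} Closing both gives $p\le q_1+q_2\le\frac{\omega-1}2$. If $p_i\le\frac{\omega_i}2$ for both $i$, open both and add the star. Then $p^*\le\frac{\omega+1}2$, and $v$ has type I. Otherwise \eqref{eq:alt} gives $p\le\frac{\omega-2}2$. Adding the single $U$ gives $q\le\frac\omega2$, and $v$ has type II.

\item \emph{The left child has type I and the right child has type II.} If the left child is a leaf, export it and apply case 1.2. Otherwise, use the star plan of the left child and close the right child, so that $q\le p_1^*+q_2\le\frac\omega2$. For the open plan, open both and add the pair $(L,R)$. Then $p+q\le(p_1+p_1^*)+(p_2+q_2)+1\le\omega$, and $v$ has type II.
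\end{enumerate}

\item \emph{Two triangles $E$ and $E'$ arrive at $v$.} Proceed as in case 1, and add the pair $(E,E')$ to every plan. Each cost grows by $1$ and $\omega$ grows by $2$, which preserves the type. The only possible crossing is with the single $U$ of case 1.2. There we use the pair $(E,U)$ and the single $E'$ instead.

\item \emph{One triangle $E$ arrives at $v$, from the left}, so $\omega=\omega_1+\omega_2+2$. Note that $E\ne L$, so $E$ meets $U$ only in $v$.
\begin{enumerate}
\item \emph{The left child has type I, and $E$ meets $L$ only in $v$.} To the open plan of the left child add either the pair $(E,L)$ or the single $E$. The left child then acts as a node of type II that also owns $E$, since both plans cost at most $\frac{\omega_1+1}2$. Apply case 1. Neither new chord can cross a chord used there.

\item \emph{The left child has type I, and $E$ shares an edge with $L$.} Then the star plan of the left child borrows $E$. If the right child has type I, define its closed plan by adding the single $R$ to its open plan. For either type we now have $q_2\le\frac{\omega_2+1}2$ and $p_2+q_2\le\omega_2$. Use the star plan of the left child and close the right child, so that $q\le p_1^*+q_2\le\frac\omega2$. For the open plan, open both and add the single $E$ and the pair $(L,R)$. Then $p+q\le\omega_1+\omega_2+2=\omega$, and $v$ has type II.

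\item \emph{Both children have type II.} Close both, and add either the single $E$ or the pair $(E,U)$. Then $p,q\le q_1+q_2+1\le\frac\omega2$, and $v$ has type II.

\item \emph{The left child has type II and the right child has type I.} Close the left child, open the right child, and add the pair $(E,R)$. Then $p\le q_1+p_2+1\le\frac{\omega-1}2$. If $p_1\le\frac{\omega_1}2$, open both and add the star and the single $E$. Then $p^*\le p_1+p_2+2\le\frac{\omega+1}2$, and $v$ has type I. Otherwise \eqref{eq:alt} gives $p\le\frac{\omega-2}2$. Replacing $(E,R)$ by the pair $(E,U)$ and the single $R$ gives $q\le\frac\omega2$, and $v$ has type II.
\end{enumerate}
\end{enumerate}
This proves the claim.

\paragraph{The points of the chain.}
If the root of a pocket has type II, use its closed plan. If it has type I, use its open plan, and send the root triangle to an end of the pocket at which no triangle of this pocket arrives. If triangles arrive at both ends, then one of them shares no edge with the root triangle, because a node exports at most one child. In that case pair it with the root triangle instead.

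So far the cost is at most half the number of triangles accounted for. The triangles not yet accounted for wait at points of the chain, at most one on each side of each point. At a point with two waiting triangles use a pair, and at a point with one use a single. No chords cross. The cost at $a_i$ is at most $\frac12$ for each waiting triangle plus $\frac12$ for $a_i$ itself. The pockets contain one triangle for each point of $T$ off the chain, so the total cost is at most $\frac{|T|}2$.
\end{proof}

This construction is local. The plan for a pocket depends only on that pocket, and the operations at $a_i$ depend only on the plans on its two sides. Therefore adding, removing or altering sets $T_i$ with $O(B)$ points in all changes the number of triangles at $o$ by $O(B)$.

\subsubsection{Proof of Theorem~\ref{thm:neck}}

Let $\eta=\eps/2$. We find constants $C'$ and $\vartheta<1$, depending only on $B$ and $\eta$, such that every $(N,B)$-necklace satisfies
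\begin{equation}\label{eq:neck}
s(S)\le\frac{|S|}2+\eta N+C'N^\vartheta.
\end{equation}
This implies the theorem. Let $\rho\ge6$ be an integer that is large compared with $B^3/\eta$. We use induction on $N$. For $N<10\rho$, inequality \eqref{eq:neck} follows from Lemma~\ref{lem:fill} if $C'$ is large. Assume that $N\ge10\rho$.

\paragraph{Choosing two chains.}
Divide the arcs into $\rho$ groups, each of at least $\lfloor N/\rho\rfloor$ consecutive arcs. Call an arc \emph{bad} for a group if a line through two points of $S$ in its cap meets the convex hull of the group. A line that meets this hull meets the group itself, and a line meets at most four groups. So each arc is bad for at most $2B^2$ groups. There are at least $\rho^2/4$ pairs of non-adjacent groups. For one such pair $G,G'$, at most $8B^2N/\rho^2$ of their arcs are bad for the other group of the pair. Set aside all interior points of $S$ in the caps of these arcs.

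A line through two boundary points of an arc of $G$ misses $\CH(G')$, since the groups are not adjacent and arcs end at corners. Hence no arc of either group is now bad for the other. Moreover, a triangle with its apex in $\CH(G')$ and its base on an arc of $G$ meets the caps of the other arcs of $G$ at most in endpoints of that arc. It follows that a small closed convex neighbourhood $K'$ of $\CH(G')$ is admissible for the remaining points in the caps of $G$. Likewise, a neighbourhood $K$ of $\CH(G)$ is admissible for those of $G'$. The same holds for subchains.

Apply Lemma~\ref{lem:fan} to both groups. By symmetry, assume that the mesh of $G$ has at least as many triangles as the mesh of $G'$. Remove arcs one at a time from an end of $G$. By locality, we reach a non-empty subchain $I$ for which the two numbers of triangles differ by $O(B)$.

The chords joining the ends of $I$ to the ends of $G'$ cut off two \emph{side cells} from $\CH(S)$. Set aside the interior points in the two end caps of $G'$. Then shorten $G'$ by at most one edge at each end, so that both side cells have an even number of boundary points. Call the shortened chain $J$. The numbers of triangles in the meshes of $I$ and $J$ still differ by $O(B)$.

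\paragraph{Joining the two meshes.}
Write $I=a_0\dots a_m$ and $J=b_0\dots b_{m'}$ in counterclockwise order. We may assume that all vertices of the mesh of $I$, other than its apex, lie in $K$, and that those of the mesh of $J$ lie in $K'$. Thus any such vertex of either mesh can serve as the apex of the other.

Keep all faces that are not incident to an apex. List the other faces in order, from $a_m$ to $a_0$ in the first mesh and from $b_0$ to $b_{m'}$ in the second. Deleting the apex from a listed face leaves its \emph{base}, a path of one or two edges. We sweep a segment $uu'$ from $a_mb_0$ to $a_0b_{m'}$, moving $u$ and $u'$ along the bases.
\begin{itemize}
\item If the next face in the first list is a quadrangle, add it with apex $u'$ and advance $u$. Otherwise, if the next face in the second list is a quadrangle, add it with apex $u$ and advance $u'$.
\item If both next faces are triangles, with bases $uv$ and $u'v'$, add the quadrangle $vuu'v'$ and advance to $vv'$. It is strictly convex, because both ends of each base lie strictly on the apex side of the other base.
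\item When one list is exhausted, add the rest of the other list, using the final vertex of the exhausted one as apex.
\end{itemize}
This gives a mesh of $\CH(I\cup J)$ with $O(B)$ triangles, all at one vertex. By Lemma~\ref{lem:apex}, all but at most one of them can be eliminated with $O(B)$ Steiner points. So the number of Steiner points in this cell is at most half the number of its points plus $O(B)$.

\paragraph{The induction step.}
Each side cell is a necklace. Its arcs are original arcs, one chord, and at most one further edge. Both side cells are even, so their convex quadrangulations contain no triangle. Their numbers of arcs $N'$ and $N''$ satisfy
\[
N'+N''\le N-\Bigl\lfloor\frac N\rho\Bigr\rfloor+4\le\Bigl(1-\frac1{2\rho}\Bigr)N.
\]
Choose $0<\vartheta<1$ with $\kappa=2^{1-\vartheta}(1-\frac1{2\rho})^\vartheta<1$. Apply \eqref{eq:neck} to the side cells, and then insert the points that were set aside. The insertions take $O(B^3N/\rho^2)$ Steiner points, which is at most $\eta N/(2\rho)$ by the choice of $\rho$. Only four points belong to two cells. Altogether,
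\[
s(S)\le\frac{|S|}2+O(B)+\frac{\eta N}{2\rho}+\eta\Bigl(1-\frac1{2\rho}\Bigr)N+\kappa C'N^\vartheta.
\]
This gives \eqref{eq:neck} once $(1-\kappa)C'$ exceeds the term $O(B)$. The proofs of Theorems~\ref{thm:neck} and~\ref{thm:main} are complete.\qed

\section{Concluding Remarks}

The worst-case number of Steiner points in a convex quadrangulation of $n$ points is $\frac n2+o(n)$, so the lower bound of~\cite{BHRS} has the right leading term. Our error term is a power saving when the hull has few corners (Theorem~\ref{thm:few}). In general it is very weak, because the parameters $\mu_j$ in the proof of Theorem~\ref{thm:main} grow extremely fast, and the theorem improves on the earlier explicit bounds only for very large $n$. We do not know whether $\frac n2+O(1)$ Steiner points always suffice.

For sets in general position, the worst case now lies between $2\lfloor\frac n5\rfloor$ and $\frac n2+o(n)$. Finding the right constant for such sets remains open.

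\end{document}
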